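\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rn{{\mathbb{R}^n}}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\va{\varphi}
\def\om{\omega}
\def\ep{\varepsilon}
\def\ty{\widetilde y}
\def\one{\mathbf 1}
\def\jp#1{{\langle #1\rangle}}

\title[Sharp global continuity of Fourier integral operators]
{Sharp global $L^p$ and weak $(1,1)$ continuity of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35S30; Secondary 42B20, 42B30}
\keywords{Fourier integral operators, global $L^p$ boundedness, weak type $(1,1)$}

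\begin{document}

\begin{abstract}
We find the exact orders of decay of the amplitude $b(x,y,\xi)$ for which non-degenerate Fourier integral operators with homogeneous phases are bounded on $L^p(\Rn)$, $1<p<\infty$, or are of weak type $(1,1)$. The spatial order $-n|1/p-1/2|$ of Coriasco and Ruzhansky is replaced by the optimal order $-(n-1)|1/p-1/2|$, for larger classes of phases and amplitudes. More generally, we obtain necessary and sufficient conditions in terms of the growth of the phase and of the decay gained by the derivatives of the amplitude. Boundedness from $H^1(\Rn)$ to $L^1(\Rn)$ holds at the critical orders in all these classes, while the weak type $(1,1)$ can fail there.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of decay at infinity that the amplitude of a Fourier integral operator must have if the operator is to be continuous on $L^p(\Rn)$. We consider operators
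\begin{equation}\label{FIO}
(\cT u)(x)=\int_\Rn\int_\Rn e^{i[\jp{x,\xi}-\va(y,\xi)]}\,b(x,y,\xi)\,u(y)\,dy\,d\xi,\qquad n\ge2,
\end{equation}
with a real phase $\va$ which is positively homogeneous of order one in $\xi$ and has an invertible mixed Hessian.

The local theory is classical. Operators of order zero are locally bounded on $L^2$, by Eskin \cite{Es70} and H\"ormander \cite{Ho71}. Seeger, Sogge and Stein \cite{SSS91} proved local $L^p$ boundedness for the order $-(n-1)|1/p-1/2|$, which is optimal already for the wave equation, see Miyachi \cite{Mi80} and Peral \cite{Pe80}. Tao \cite{Ta04} added the local weak type $(1,1)$ for the order $-(n-1)/2$.

Global results depend on the size of $\partial_\xi^2\va(y,\xi)$ for large $y$. When it stays bounded, the amplitude need not decay in space. In this case we refer to Asada and Fujiwara \cite{AF78} for $L^2$, and to Dos Santos Ferreira and Staubach \cite{DS14} and Ruzhansky and Sugimoto \cite{RS19} for $L^p$. Other symbol classes are treated by Castro, Israelsson and Staubach \cite{CIS21} and by Ye, Zhang and Zhu \cite{YZZ24}, and the weak type $(1,1)$ by Cardona and Ruzhansky \cite{CaR21}.

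These results do not apply when $\partial^2_\xi\va$ grows linearly, as it does for the canonical transforms, where $\va(y,\xi)=\jp{y,\psi(\xi)}$. The $L^2$ theory for such phases is developed by Ruzhansky and Sugimoto in \cite{RS06}. Coriasco and Ruzhansky \cite{CR14} obtained the $L^p$ boundedness of \eqref{FIO} when the joint order $m$ of $b$ in $x$ and $y$ satisfies $m\le-n|1/p-1/2|$. They reached $m\le-(n-1)|1/p-1/2|$ for functions with supports of bounded size, and for SG amplitudes depending on one space variable. For the general operators \eqref{FIO} their order is the best one that we know of, and it is described as sharp in \cite{RS15} and \cite{CaR21}. In those two papers, however, the phase is homogeneous only for large $\xi$. The examples of Cordero, Nicola and Rodino \cite{CNR10}, which lose $n|1/p-1/2|$, act at frequencies where the phase is not homogeneous.

We show that for homogeneous phases the true loss is $(n-1)|1/p-1/2|$. This is one case of a formula which gives the exact loss for every power growth of $\partial_\xi^2\va$, and for a scale of amplitude classes containing the three classes of \cite{CR14}. We also decide in which of these classes all operators are of weak type $(1,1)$.

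Throughout, $d=n-1$, $x=(x',x_n)\in\R^d\times\R$, $\jp x=(1+|x|^2)^{1/2}$, $t_+=\max(t,0)$, and $p'$ is the exponent conjugate to $p$. We write $f\prec g$ or $g\succ f$ if $|f|\le C|g|$, and $f\sim g$ if $f\prec g\prec f$. Constants may depend on $n$, $p$, multi-indices and the constants in the hypotheses, and $N$ is an arbitrarily large integer. For an operator, $\|T\|_p$ is its norm on $L^p$. We put $\|F\|_{1,\infty}=\sup_{\alpha>0}\alpha|\{|F|>\alpha\}|$, and $B_r(y)$ is the ball of centre $y$ and radius $r$.

\section{Main results}

Let $\va\in C^\infty(\Rn\times(\Rn\setminus\{0\}))$ be real-valued and positively homogeneous of order one in $\xi$. We assume that, for all $y$ and all $\xi\ne0$,
\begin{equation}\label{ph1}
|\det\partial_y\partial_\xi\va(y,\xi)|\ge C>0,\qquad
\partial_y^\alpha\partial_\xi^\gamma\va(y,\xi)\prec|\xi|^{1-|\gamma|}\quad(|\alpha|,|\gamma|\ge1),
\end{equation}
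and we let $\kappa\in[0,1]$ be such that
\begin{equation}\label{ph2}
\partial_\xi^\gamma\va(y,\xi)\prec\jp y^\kappa|\xi|^{1-|\gamma|}\quad(|\gamma|\ge2).
\end{equation}
For $\kappa=1$ this is a consequence of \eqref{ph1}. Let $b$ be smooth and satisfy
\begin{equation}\label{amp}
\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma b(x,y,\xi)\prec
\jp x^{m_1-\rho_1|\alpha|}\jp y^{m_2-\rho_2|\beta|}\jp\xi^{\mu-|\gamma|}
\end{equation}
for all multi-indices, where $m_1,m_2,\mu\in\R$ and $\rho_1,\rho_2\in[0,1]$. We put $m=m_1+m_2$.

\begin{thm}\label{thm:Lp}
Assume \eqref{ph1}--\eqref{amp}, and let $|\xi|\ge\ep_0>0$ on $\supp b$. Then $\cT$ is bounded on $L^p(\Rn)$, $1<p<\infty$, provided that
\begin{equation}\label{orders}
\begin{aligned}
\mu&\le-(n-1)\Big|\frac1p-\frac12\Big|,\\
m&\le-(n-1)\Big(\kappa\Big|\frac1p-\frac12\Big|
+(\kappa-\rho_1-\rho_2)_+\min\Big\{\frac1p,\frac1{p'}\Big\}\Big).
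\end{aligned}
\end{equation}
In particular, if $\rho_1+\rho_2\ge1$, then $m,\mu\le-(n-1)|1/p-1/2|$ is sufficient for every phase satisfying \eqref{ph1}.
\end{thm}

Let us compare this with the main theorem of \cite{CR14}. Its assumptions (I), (II) and (III) fall under the cases
\[
(\kappa,\rho_1,\rho_2)=(0,0,0),\quad(1,1,0),\quad(1,0,1),
\]
respectively. In the first case \eqref{orders} asks only for $m\le0$, in agreement with \cite{RS19}. In the other two, the factor $n$ becomes $n-1$. We do not need the assumption $\partial_y^\alpha\va\prec\jp y^{1-|\alpha|}|\xi|$ of \cite{CR14}, and the decay of the derivatives of $b$ may be shared between $x$ and $y$. The condition $\rho_1+\rho_2\ge\kappa$ is analogous to that of Calder\'on and Vaillancourt \cite{CV72} for compound symbols.

In (II) and (III) the estimates on the phase are stated on $\supp b$. We read them globally, as is done in the account in \cite{RS15}, and some global assumption is necessary. Indeed, take about $R^n$ disjoint unit balls with centres $|y_i|\sim R$, and put $\va=\jp{y-y_i+Re_1,\xi}$ on the $i$-th ball. With bump functions $\chi$ and $c$, let $b=\sum_i\chi(y-y_i)c(\xi)$. Then (II) holds on $\supp b$ with $m=0$, uniformly in $R$, but $\|\cT\|_2\sim R^{n/2}$.

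Theorem \ref{thm:Lp} is obtained by interpolation between its case $p=2$ and the next result, in which $\rho_1$ and $\rho_2$ play no role.

\begin{thm}\label{thm:H1}
Let $\va$ and $b$ be as in Theorem \ref{thm:Lp}, with \eqref{orders} replaced by
\begin{equation}\label{orders1}
m\le-\kappa\,\frac{n-1}2,\qquad\mu\le-\frac{n-1}2.
\end{equation}
Then $\cT$ and $\cT^*$ are bounded from $H^1(\Rn)$ to $L^1(\Rn)$, and hence from $L^\infty(\Rn)$ to $BMO(\Rn)$.
\end{thm}

The weak type estimate does depend on $\rho_1$ and $\rho_2$.

\begin{thm}\label{thm:weak}
Under the hypotheses of Theorem \ref{thm:H1}, suppose that $\rho_1+\rho_2\ge\kappa$, or that one of the inequalities \eqref{orders1} is strict. Then $\|\cT u\|_{1,\infty}\prec\|u\|_1$.
\end{thm}

Thus in each of the cases (I)--(III) the weak type $(1,1)$ holds at the critical orders. None of the conditions on the orders in Theorems \ref{thm:Lp} and \ref{thm:weak} can be relaxed:

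\begin{thm}\label{thm:sharp}
For every $\kappa\in[0,1]$ there is a phase satisfying \eqref{ph1}, \eqref{ph2}, and also $\partial_y^\alpha\partial_\xi^\gamma\va\prec\jp y^{1-|\alpha|}|\xi|^{1-|\gamma|}$ for all $\alpha,\gamma$, with the following properties. If $m_1,m_2,\mu,\rho_1,\rho_2$ violate \eqref{orders}, then $\cT$ is unbounded on $L^p(\Rn)$ for some $b$ which satisfies \eqref{amp} and vanishes for $|\xi|<1/2$. If they violate the conditions of Theorem \ref{thm:weak}, then $\cT$ is not of weak type $(1,1)$ for some such $b$.
\end{thm}

Finally, in the cases (I)--(III) the amplitude need not vanish near the singularity of the phase.

\begin{thm}\label{thm:low}
Let $p\ne2$ and $\max\{\rho_1,\rho_2\}\ge\kappa$. Then Theorem \ref{thm:Lp} holds with no assumption on $\supp b$, provided that $m_1<1+n/p'$ and $m_2<1-\kappa+n/p$. In particular it holds if $m_1,m_2\le0$.
\end{thm}

We do not treat $p=2$ in Theorem \ref{thm:low}, nor the weak type $(1,1)$ of $\cT^*$.

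The proof of Theorem \ref{thm:H1} uses the second dyadic decomposition of \cite{SSS91}, in the space-dependent form introduced in \cite{CR14}, and an exceptional set defined as in \cite{YZZ24}. The order $-n/2$ in \cite{CR14} comes from large atoms. We cut them into pieces of unit size, which need no cancellation. For Theorem \ref{thm:weak} we take from Tao \cite{Ta04} the splitting according to curvature, the gain on the flat part, and the idea of factorising the rest into a singular integral and an average. The additional difficulty is that an unbounded number of different singular integrals then act near each point $x$, and adding them in weak $L^1$ would cost a logarithm. Lemma \ref{lem:graphs} avoids this loss by giving each of them its own Calder\'on--Zygmund decomposition and showing that the good parts are almost orthogonal. For an earlier use of microlocal orthogonality in weak type estimates, see Seeger \cite{Se96}.

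\section{Proof of Theorem \ref{thm:H1}}\label{sec:H1}

We begin with reductions which serve in all the proofs. By Euler's identity, the second estimate in \eqref{ph1} holds also for $\gamma=0$, and $|\nabla_y\va|\sim|\xi|$. By Hadamard's global inverse function theorem, $y\mapsto\nabla_\xi\va(y,\xi)$ is a diffeomorphism of $\Rn$, and
\begin{equation}\label{bilip}
|\nabla_\xi\va(y,\xi)-\nabla_\xi\va(\ty,\xi)|\sim|y-\ty|,\qquad\jp{\nabla_\xi\va(y,\xi)}\sim\jp y.
\end{equation}

Two standard devices will recur. The first is integration by parts. Let $c$ be supported in $|\xi|\sim t$, with $\partial^\gamma c\prec t^{-|\gamma|}$. If on $\supp c$ we have $|\nabla\Psi|\succ\Lambda$, and $\partial^\gamma\Psi\prec\Lambda t^{1-|\gamma|}$ for $|\gamma|\ge2$, then
\begin{equation}\label{ibp}
\int e^{i\Psi(\xi)}c(\xi)\,d\xi\prec t^n(1+t\Lambda)^{-N}.
\end{equation}
The second is \emph{separation of variables}. Suppose that each derivative of an amplitude in some variable gains a factor $L^{-1}$, and that this variable is confined to a cube of side $O(L)$. After inserting a cut-off we expand the amplitude in a Fourier series in that variable. The $l$-th coefficient has the same estimates and support as the amplitude in the other variables, with an extra factor $\jp l^{-N}$. It is then enough to estimate one term, with a constant polynomial in $l$.

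After a finite conic partition of unity, a rotation and a dilation, we may assume that $\xi$ lies in
\[
\Gamma=\{\xi=\tau(\om,1):\ \om\in\R^d,\ |\om|\le1,\ \tau\ge1\}
\]
on $\supp b$. We also assume that $\xi$ is bounded on $\supp b$, and prove estimates independent of the bound. This assumption is removed by Fatou's lemma, since for $u\in C_0^\infty$ the smooth frequency truncations of $\cT u$ and $\cT^*u$ converge pointwise. Lastly, we decrease $\rho_1$ and $\rho_2$ until $\rho_1+\rho_2\le\kappa$, without changing $(\kappa-\rho_1-\rho_2)_+$.

\begin{defin}
Let $L_1,L_2\ge1$ and $M=R/(L_1L_2)\ge1$. A block of order $\mu$ is an operator $T$ of the form \eqref{FIO} whose phase satisfies \eqref{ph1} and $\partial_\xi^\gamma\va(0,\xi)\prec R|\xi|^{1-|\gamma|}$ for all $\gamma$, and whose amplitude $a$ is supported in $|x|,|y|\prec R$, $\xi\in\Gamma$, and satisfies
\[
\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a\prec L_1^{-|\alpha|}L_2^{-|\beta|}|\xi|^{\mu-|\gamma|}.
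\]
\end{defin}

All estimates for blocks will be uniform in $R$, $L_1$ and $L_2$.

\begin{prop}\label{prop:red}
If $m\le0$, then $\cT=\sum_Q\jp{y_Q}^mT_Q+\cR$, where $\cR$ is bounded on $L^p$ for $1\le p\le\infty$. Up to translations in $x$ and $y$, each $T_Q$ is a block of order $\mu$ with
\begin{equation}\label{param}
R=\jp{y_Q}^\kappa,\qquad L_i=\jp{y_Q}^{\rho_i},\qquad M=\jp{y_Q}^{\kappa-\rho_1-\rho_2}.
\end{equation}
A unit ball meets the $x$-support or the $y$-support of only $O(1)$ of the $T_Q$.
\end{prop}

\begin{proof}
Take a dyadic partition of unity, and cut the member supported in $\jp y\sim2^j$ into pieces of size $2^{j\kappa}$. We get a partition of unity $\{\chi_Q\}$ and points $y_Q$ such that, with $R_Q=\jp{y_Q}^\kappa$, we have $\partial^\beta\chi_Q\prec R_Q^{-|\beta|}$, and $|y-y_Q|\prec R_Q$, $\jp y\sim\jp{y_Q}$ on $\supp\chi_Q$. Put $z(y)=\nabla_\xi\va(y,e_n)$, so that $\nabla_\xi\va(y,\xi)-z(y)\prec\jp y^\kappa$ by \eqref{ph2}. Let $\widetilde\chi_Q(x)$ be equal to $1$ on
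\[
\{x:\ |x-z(y_Q)|\le C_1R_Q,\ \ C_1^{-1}\le\jp x/\jp{y_Q}\le C_1\},
\]
be supported in the same set with $2C_1$ in place of $C_1$, and satisfy $\partial^\alpha\widetilde\chi_Q\prec R_Q^{-|\alpha|}$. Let $T_Q$ have amplitude $\jp{y_Q}^{-m}\widetilde\chi_Q(x)\chi_Q(y)b$. Translating $y$ by $y_Q$ and $x$ by $z(y_Q)$ turns it into a block. The last assertion follows from \eqref{bilip}.

If $C_1$ is large, then on the support of the remaining amplitude
\begin{equation}\label{far}
|x-\nabla_\xi\va(y,\xi)|\succ\Lambda:=|x-z(y)|+\jp y^\kappa.
\end{equation}
This is clear when $|x-z(y_Q)|>C_1R_Q$. When the condition on $\jp x/\jp{y_Q}$ fails, the left side is $\succ\jp x+\jp y$ by \eqref{bilip}. By \eqref{ibp} and Peetre's inequality, the kernel of $\cR$ is
\[
\prec\jp x^{m_1}\jp y^{m_2}\Lambda^{-N}\prec\jp{x-z(y)}^{|m_1|-N},
\]
and Schur's test applies.
\end{proof}

For a block, put $\phi(y,\om)=\va(y,(\om,1))$ and
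\[
g(x,y,\om)=x_n+\jp{x',\om}-\phi(y,\om),\qquad D(x,y,\om)=|g|+R^{-1}|\nabla_\om g|^2.
\]
The kernel of $T$ is $\iint e^{i\tau g}a\,\tau^d\,d\om\,d\tau$. We only consider bounded $\om$, and we have $\partial_\om^\gamma\phi\prec R$ for $|y|\prec R$. With $z=x-\nabla_\xi\va(y,(\om,1))$ we have $(\nabla_\om g,g)=(z',z_n+\jp{z',\om})$. Hence
\begin{equation}\label{coord}
x\mapsto(\nabla_\om g,g)\ \text{ and }\ y\mapsto(\nabla_\om g,g)\ \text{ are uniformly bi-Lipschitz.}
\end{equation}

\begin{lemma}\label{lem:box}
Let $A$ be an invertible $d\times d$ matrix with $\|A\|\le1$. Suppose that $c(\om_0+Av,2^kt)$ is supported in $|v|\le C$, $t\sim1$, and has bounded derivatives of all orders in $(v,t)$. Suppose also that $2^k\partial_v^\gamma[\phi(y,\om_0+Av)]\prec1$ for $|\gamma|\ge2$ and $|v|\le C$. Then
\[
\iint e^{i\tau g}c(\om,\tau)\tau^d\,d\om\,d\tau\prec
2^{kn}|\det A|\,\big(1+2^k|g|+2^k|A^t\nabla_\om g|\big)^{-N}\Big|_{\om=\om_0}.
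\]
The right side has integral $O(1)$ in $x$, and also in $y$.
\end{lemma}

\begin{proof}
Write $g(\om_0+Av)=g(\om_0)+\jp{A^t\nabla_\om g(\om_0),v}+2^{-k}r(v)$. All derivatives of $r$ are bounded, so $e^{itr}$ can be absorbed into $c$. In the variables $(tv,t)$, the integral is $2^{kn}|\det A|$ times the Fourier transform of a function from a bounded subset of $C_0^\infty$, evaluated at $-2^k(A^t\nabla_\om g,g)$. The last assertion follows from \eqref{coord}.
\end{proof}

Fix a smooth $\theta$ supported in $[1/2,2]$ with $\sum_{k\in\Z}\theta(2^{-k}\tau)=1$ for $\tau>0$. For $k\ge0$ let $T_k$ have amplitude $a\,\theta(2^{-k}\tau)$ and kernel $K_k$, and put
\[
\lambda=2^kR.
\]
We use a partition of unity in $\om$ at scale $\lambda^{-1/2}$, with a set $\Omega_k$ of $O(\lambda^{d/2})$ centres. Lemma \ref{lem:box} with $A=\lambda^{-1/2}I$ gives
\begin{equation}\label{kernel}
|K_k|+2^{-k}|\nabla_{x,y}K_k|\prec2^{k\mu}\sum_{\om\in\Omega_k}2^{kn}\lambda^{-d/2}\big(1+2^kD(x,y,\om)\big)^{-N}.
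\end{equation}
Each term of the sum has integral $O(1)$ in $x$ and in $y$. In particular,
\begin{equation}\label{L1k}
\|T_k\|_1+\|T_k\|_\infty\prec2^{k\mu}\lambda^{d/2}.
\end{equation}

We next record some $L^2$ estimates. Put
\[
U_cf(\xi)=\int e^{-i\va(y,\xi)}c(y,\xi)f(y)\,dy.
\]

\begin{lemma}\label{lem:L2}
{\rm(a)} If $c$ is measurable in $y$, is supported in $|\xi|\sim t$, and $\partial_\xi^\gamma c\prec t^{-|\gamma|}$, then $\|U_c\|_2\prec1$, uniformly in $t>0$.

{\rm(b)} If $T$ is a block of order $0$, and $X$, $Y$ are cubes of sides $O(L_1)$, $O(L_2)$, then $\|\one_XT\|_2\prec1$ and $\|T\one_Y\|_2\prec1$. Compact support in $x$ is not needed here.
\end{lemma}

\begin{proof}
By \eqref{bilip} and \eqref{ibp}, the kernel of $U_c^*U_c$ is $\prec t^n(1+t|y-\ty|)^{-N}$. This gives (a).

Next, $U_c$ is bounded when $c\in S^0_{1,0}$ vanishes for $|\xi|\le1/2$. Indeed, the kernel of $U_c^*U_c$ is then $\prec|y-\ty|^{-N}$ for $|y-\ty|\ge1$, so we may suppose that $c$ is supported in a unit ball in $y$. The dyadic pieces $U_k$ of $U_c$ are uniformly bounded by (a). For $|j-k|\ge C$ we have $U_j^*U_k=0$, while the kernel of $U_jU_k^*$ is $\prec2^{-N\max(j,k)}$, by integration by parts in $y$ and $|\nabla_y\va|\sim|\xi|$. The Cotlar--Stein lemma applies.

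Separating $x$ on $X$ reduces $\one_XT$ to such a $U_c$ followed by the inverse Fourier transform. Separating $y$ on $Y$ reduces $T\one_Y$ to the same, followed by a pseudo-differential operator with symbol in $S^0_{1,0}$. This proves (b).
\end{proof}

By a \emph{local atom} we mean a function $f$ supported in a ball of radius $r\le1$, with $|f|\le r^{-n}$, and with $\int f=0$ if $r<1$. An $H^1$ atom of radius $r>1$ is a sum of $O(r^n)$ local atoms with coefficients $O(r^{-n})$. So the atomic decomposition (see \cite{St93}) writes every $u\in H^1$ as $\sum c_if_i$, with local atoms $f_i$ and $\sum|c_i|\prec\|u\|_{H^1}$.

\begin{prop}\label{prop:atom}
If $T$ is a block of order $-d/2$ and $f$ is a local atom, then $\|Tf\|_1+\|T^*f\|_1\prec R^{d/2}$.
\end{prop}

\begin{proof}
Let $f$ be supported in $B_r(y_0)$, where we may suppose $|y_0|\prec R$. If $2^kr<1$, then $\int f=0$, and the gradient bound in \eqref{kernel} gives $\|T_kf\|_1\prec2^kr\,R^{d/2}$. For the other $k$ we use the exceptional set
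\[
\cN=\{x:\ D(x,y_0,\om)\le C_1r\ \text{ for some }|\om|\le C\}.
\]
By Taylor's formula, $D(x,y_0,\widetilde\om)\prec D(x,y_0,\om)+r$ if $|\om-\widetilde\om|\le(r/R)^{1/2}$. Thus $\cN$ is covered by $O((R/r)^{d/2})$ sets $\{D(\cdot,y_0,\widetilde\om)\prec r\}$. Each has measure $\prec r(rR)^{d/2}$ by \eqref{coord}, so $|\cN|\prec R^dr$. Since $2^{kd/2}T_k$ is a block of order $0$, Lemma \ref{lem:L2}(b) gives
\[
\|T_kf\|_{L^1(\cN)}\prec(R^dr)^{1/2}\,2^{-kd/2}r^{-n/2}=R^{d/2}(2^kr)^{-d/2}.
\]
For $y\in B_r(y_0)$ we have $D(x,y_0,\om)\le2D(x,y,\om)+Cr$. If $C_1$ is large, it follows that $D(x,y,\om)\ge r$ for $x\notin\cN$, and \eqref{kernel} gives
\[
\|T_kf\|_{L^1(\Rn\setminus\cN)}\prec R^{d/2}(2^kr)^{-1}.
\]
Summing over $k$ proves the bound for $T$.

For $T^*$, with $f$ supported in $B_r(x_0)$, let $\cN$ be the set of $|y|\prec R$ such that $D(x_0,y,\om)\le C_1r$ for some $|\om|\le C$. The same argument applies, because \eqref{coord}, \eqref{kernel} and Lemma \ref{lem:L2}(b) are symmetric in $x$ and $y$.
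\end{proof}

\noindent\textit{Conclusion of the proof of Theorem \ref{thm:H1}.}
By \eqref{orders1} and \eqref{param}, $\jp{y_Q}^mR^{d/2}\le1$. Only $O(1)$ of the $T_Q$ or $T_Q^*$ act on a given local atom, so $\cT$ and $\cT^*$ are uniformly bounded on local atoms. With bounded frequency support they are continuous on $L^1$ by \eqref{L1k}, so we may apply them to the atomic decomposition term by term.\qed

\section{Proof of Theorem \ref{thm:Lp}}

The main step is the following $L^2$ estimate.

\begin{prop}\label{prop:L2}
A block of order $0$ satisfies $\|T\|_2\prec M^{d/2}$.
\end{prop}

\begin{proof}
Write $L=L_2$. A Littlewood--Paley decomposition in $x$ gives $a=\sum_{j\ge0}2^{-jn}a_j$, where the Fourier transform of $a_j$ in $x$ is supported in the ball of radius $V=2^j/L_1$, and
\[
\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a_j\prec\jp{x/R}^{-n}L^{-|\beta|}|\xi|^{-|\gamma|}.
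\]
Since $RV/L=2^jM\ge1$, it suffices to replace $a$ by $a_j$ and prove that
\begin{equation}\label{goal}
\|T\|_2\prec(RV/L)^{d/2}.
\end{equation}

\emph{Step 1: localisation in $y$.} Suppose that $\tau\ge t/2$ on $\supp a$, and let $\ell=RV/t$. We claim that
\begin{equation}\label{loc}
\|T\|_2\prec1+\sup\{\|T\one_Z\|_2:\ Z\text{ a cube of side }\ell\}.
\end{equation}
This is trivial if $V\ge t/10$, since then $\ell\succ R$. Otherwise, we write the kernel of $T^*T$ as
\[
\int_{|v|\le2V}\int e^{i[\va(y,\xi+v)-\va(\ty,\xi)]}c\,d\xi\,dv,\quad
c=\int e^{-i\jp{x,v}}\,\overline{a(x,y,\xi+v)}\,a(x,\ty,\xi)\,dx.
\]
Here $\partial_\xi^\gamma c\prec R^n|\xi|^{-|\gamma|}$, and
\[
\partial_\xi^\gamma[\va(y,\xi+v)-\va(y,\xi)]\prec RV|\xi|^{-|\gamma|}\prec\ell|\xi|^{1-|\gamma|}.
\]
For $|y-\ty|\ge C\ell$ we can therefore use \eqref{ibp} with $\Lambda=|y-\ty|$, and the kernel is $\prec(RV)^nt^n(t|y-\ty|)^{-N}$. Its integral over this region, in either variable, is $\prec(RV)^{2n-N}\le1$. Splitting $f$ along cubes of side $\ell$ in $\jp{T^*Tf,f}$ gives \eqref{loc}.

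Choose $k_0\ge0$ with $2^{k_0}\le RV/L<2^{k_0+1}$. For $\sum_{k>k_0}T_k$ we have $\ell\sim L$, so this part is bounded by \eqref{loc} and Lemma \ref{lem:L2}(b). Hence \eqref{goal} follows by summing a geometric series, once we show that
\begin{equation}\label{single}
\|T_k\one_Z\|_2\prec(\ell/L)^{d/2}
\end{equation}
for $0\le k\le k_0$ and cubes $Z$ of side $\ell=2^{-k}RV\ge L$. We dilate space by $2^k$. This multiplies $R$, $L$ and $\ell$ by $2^k$, divides $V$ by $2^k$, and preserves \eqref{ph1}. So we may assume that $\tau\sim1$ and $\ell=RV$.

\emph{Step 2: angular decomposition.} Cover the part of $Z$ where $|y|\prec R$ by disjoint cubes $Y$ of side $L$, with centres $y_Y$, and put $f_Y=f\one_Y$. We separate $y$ and $\xi$ on each $Y$. It then suffices to bound
\[
\sum_Ya_Y(x)\int e^{i\jp{x,\xi}}U_cf_Y(\xi)\,d\xi,
\]
where $|a_Y|\le1$, the spectrum of $a_Y$ lies in the ball of radius $V$, and $c=c(\xi)$ is smooth and supported in $\tau\sim1$, $|\om|\le2$. Put
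\[
W=\max\{R^{1/2},L\},\quad\delta=W/R,\qquad\text{so that}\quad1\le R\delta^2=W\delta\le L\le W.
\]
Let $\chi_\nu=\chi((\om-\nu)/\delta)$, $\nu\in\delta\Z^d$, be a partition of unity, and let
\[
u_{Y,\nu}(x)=\int e^{i\jp{x,\xi}}\chi_\nu\,U_cf_Y(\xi)\,d\xi.
\]
The spectra of $\sum_Ya_Yu_{Y,\nu}$ and $\sum_Ya_Yu_{Y,\widetilde\nu}$ are disjoint unless $|\nu-\widetilde\nu|\prec\delta+V$. As $V/\delta=\ell/W$, this gives
\begin{equation}\label{orth}
\Big\|\sum_{\nu,Y}a_Yu_{Y,\nu}\Big\|_2^2\prec(1+\ell/W)^d\sum_\nu\Big\|\sum_Y|u_{Y,\nu}|\Big\|_2^2.
\end{equation}

\emph{Step 3: weights.} Let $w_{Y,\nu}(x)=1+L^{-2}g^2+W^{-2}|\nabla_\om g|^2$, with $g$ and $\nabla_\om g$ evaluated at $(x,y_Y,\nu)$. By \eqref{coord}, as $Y$ varies the points $(\nabla_\om g,g)$ are at mutual distances $\succ L$ and lie in a ball of radius $O(\ell)$. Counting them in each slab $|g-iL|\le L$, $i\in\Z$, we get
\begin{equation}\label{count}
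\sum_Yw_{Y,\nu}(x)^{-2n}\prec\big(\min\{\ell,W\}/L\big)^d.
\end{equation}
We claim also that
\begin{equation}\label{weighted}
\sum_\nu\|w_{Y,\nu}^n\,u_{Y,\nu}\|_2^2\prec\|f_Y\|_2^2.
\end{equation}
Let $F_Y=e^{i\va(y_Y,\xi)}U_cf_Y$. For $y\in Y$, all $\xi$-derivatives of $\va(y,\xi)-\va(y_Y,\xi)$ are $O(L)$. Hence $\|\partial^\gamma F_Y\|_2\prec L^{|\gamma|}\|f_Y\|_2$ by Lemma \ref{lem:L2}(a). In the linear coordinates $\xi=(\tau\nu+\delta\zeta,\tau)$,
\begin{gather*}
u_{Y,\nu}=\int e^{i(\tau g+\delta\jp{\zeta,\nabla_\om g})}\,e^{-ir}\chi_\nu F_Y\,d\xi,\\
r=\tau\big[\phi(y_Y,\om)-\phi(y_Y,\nu)-\jp{\nabla_\om\phi(y_Y,\nu),\om-\nu}\big].
\end{gather*}
Since $\om-\nu=\delta\zeta/\tau$, all $(\zeta,\tau)$-derivatives of $\chi_\nu$ are $O(1)$, and those of $r$ are $O(R\delta^2)$ on the support. Multiplication by $g/L$ and $\nabla_\om g/W$ corresponds to the derivatives $L^{-1}\partial_\tau$ and $(W\delta)^{-1}\nabla_\zeta=W^{-1}\nabla_{\xi'}$. Any product of these applied to $e^{-ir}\chi_\nu$ is bounded, by the choice of $W$ and $\delta$. By Plancherel's theorem,
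\[
\|w_{Y,\nu}^n\,u_{Y,\nu}\|_2^2\prec\sum_{|\gamma|\le2n}\int_{\supp\chi_\nu}\big|L^{-|\gamma|}\partial^\gamma F_Y\big|^2d\xi,
\]
and \eqref{weighted} follows.

By the Cauchy--Schwarz inequality, \eqref{count} and \eqref{weighted}, the right side of \eqref{orth} is
\[
\prec(1+\ell/W)^d\big(\min\{\ell,W\}/L\big)^d\|f\|_2^2\prec(\ell/L)^d\|f\|_2^2.
\]
This is \eqref{single}.
\end{proof}

\noindent\textit{Conclusion of the proof of Theorem \ref{thm:Lp}.}
Let $T$ be a block of order $\mu=-d|1/p-1/2|$. The amplitudes $a\,\tau^{-\mu-d(1-\zeta)/2}$ define an analytic family of blocks, of order $-d/2$ for $\mathrm{Re}\,\zeta=0$ and of order $0$ for $\mathrm{Re}\,\zeta=1$, with constants polynomial in $\mathrm{Im}\,\zeta$. We apply the complex interpolation between $H^1\to L^1$ and $L^2\to L^2$ of Fefferman and Stein \cite{FS72}, passing to adjoints if $p>2$. Propositions \ref{prop:atom} and \ref{prop:L2} give
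\[
\|T\|_p\prec R^{d|1/p-1/2|}M^{d\min\{1/p,1/p'\}}.
\]
By \eqref{param} and \eqref{orders}, the operators $\jp{y_Q}^mT_Q$ are uniformly bounded on $L^p$. Their supports have bounded overlap in $x$ and in $y$, so their sum is bounded too.\qed

\section{Proof of Theorem \ref{thm:weak}}

We add functions in weak $L^1$ by means of the inequalities
\begin{equation}\label{sums}
\begin{aligned}
\Big\|\sum_{i=1}^{I}F_i\Big\|_{1,\infty}&\prec\log(1+I)\sum_{i=1}^I\|F_i\|_{1,\infty},\\
\Big\|\sum_iF_i\Big\|_{1,\infty}^{1/2}&\le\sum_i\|F_i\|_{1,\infty}^{1/2}.
\end{aligned}
\end{equation}
The first is due to Stein and Weiss \cite{SW69}. The second follows by splitting the level in proportion to $\|F_i\|_{1,\infty}^{1/2}$, and it allows separation of variables in weak $L^1$.

The next lemma has no logarithmic loss. Let $B=[-1,1]^d$ and $\Lambda\ge1$, and let $\cY\subset\Rn$ be a cube. Let $\psi(u,y)$ and $w(u,y)$ be smooth on $2B\times\cY$, with $\psi$ real and $\partial_u^\gamma w\prec1$ for all $\gamma$. Writing $\psi_{y,\ty}=\psi(\cdot,y)-\psi(\cdot,\ty)$, assume that for all $y,\ty\in\cY$:
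\begin{itemize}
\item[(i)] $\psi_{y,\ty}\prec|y-\ty|$, and $\Lambda\,\partial_u^\gamma\psi_{y,\ty}\prec|y-\ty|$ for $|\gamma|\ge1$;
\item[(ii)] either $|\psi_{y,\ty}|\succ|y-\ty|$ throughout $2B$, or $\Lambda|\nabla_u\psi_{y,\ty}|\succ|y-\ty|$ throughout $2B$.
\end{itemize}

\begin{lemma}\label{lem:graphs}
Let $Y_i\subset\cY$ be measurable sets of diameter $O(\Lambda)$, at mutual distances at least $\Lambda$. Let $h_i\in C_0^\infty(\R)$ be supported in $\tau\ge1$, with $h_i^{(l)}(\tau)\prec\tau^{-l}$ for all $l$. Then the function
\[
F(u,t)=\sum_i\int_{Y_i}\int e^{i\tau(t-\psi(u,y))}h_i(\tau)\,w(u,y)f(y)\,d\tau\,dy
\]
satisfies $\|F\|_{L^{1,\infty}(B\times\R)}\prec\|f\|_1$.
\end{lemma}

\begin{proof}
Fix $y_i\in Y_i$, put $f_i=f\one_{Y_i}$, and take $0\le\chi\in C_0^\infty(2B)$ with $\chi=1$ on $B$. Define measures on $\R^d\times\R$ by
\[
\nu_i=\int\nu_{i,y}f_i(y)\,dy,\qquad\nu_{i,y}=\chi(u)w(u,y)\,\delta\big(t-\psi_{y,y_i}(u)\big).
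\]
Then $\nu_i$ has mass $\prec\|f_i\|_1$ and is supported in $|t|\prec\Lambda$. Let $S_i$ be the measure-preserving shear $S_iG(u,t)=G(u,t-\psi(u,y_i))$. On $B\times\R$ we have $F=2\pi\sum_iS_i\,h_i(D_t)\nu_i$.

Let $(\zeta,\tau)$ be dual to $(u,t)$. By (i), for $y\in Y_i$ the function $\psi_{y,y_i}-\psi_{y,y_i}(0)$ is bounded with all its derivatives. Integrating by parts in $u$, we see that $e^{i\tau\psi_{y,y_i}(0)}\widehat{\nu_{i,y}}$ and its derivatives are $O(|\zeta|^{-N})$ for $|\zeta|\ge C_1\tau\ge C_1$, if $C_1$ is large. Put
\[
\sigma_i(\zeta,\tau)=h_i(\tau)\,\chi_0\big(|\zeta|/(C_1\tau)\big),
\]
where $\chi_0\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $(h_i(D_t)-\sigma_i(D))\nu_{i,y}$ is a translate of a function from a bounded subset of the Schwartz space. So replacing $h_i(D_t)$ by $\sigma_i(D)$ changes $F$ by $O(\|f\|_1)$ in $L^1$.

The $\sigma_i$ are symbols of order $0$ on $\Rn$, uniformly in $i$. Their kernels satisfy the Calder\'on--Zygmund estimates and decrease rapidly at infinity. After mollification we may treat $\nu_i$ as a function. Given $\alpha>0$, we perform the Calder\'on--Zygmund decomposition of each $\nu_i$ at height $\alpha$, starting from unit cubes. If the mean of $|\nu_i|$ on a unit cube already exceeds $\alpha$, we put the whole restriction to that cube into the bad part. It needs no cancellation, because of the decay of the kernel. The good part $G_i$ is supported in $|t|\prec\Lambda$, and
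\[
\|G_i\|_2^2\prec\alpha\|f_i\|_1,\qquad\|\sigma_i(D)(\nu_i-G_i)\|_{L^1(\Rn\setminus E_i)}\prec\|f_i\|_1,
\]
where $|E_i|\prec\|f_i\|_1/\alpha$. Since the shears preserve measure, the sum of the bad parts exceeds $\alpha$ only on a set of measure $\prec\|f\|_1/\alpha$.

Let $F_i=\sigma_i(D)G_i$ and $\Delta=|y_i-y_j|/\Lambda$. We claim that
\begin{equation}\label{almost}
\iint\chi(u)\,S_iF_i\,\overline{S_jF_j}\,du\,dt\prec(1+\Delta)^{-N}\|G_i\|_2\|G_j\|_2.
\end{equation}
We may suppose that $\Delta$ is large. In the first case of (ii), at every point one of $|t-\psi(u,y_i)|$ and $|t-\psi(u,y_j)|$ is at least $c\Lambda\Delta$. By the decay of the kernel, the $L^2$ norm of $F_i$ on $|t|\ge c\Lambda\Delta$ is $\prec\Delta^{-N}\|G_i\|_2$, and likewise for $F_j$. This gives \eqref{almost}.

In the second case, let $\widetilde F_i(u,\tau)$ be the Fourier transform of $F_i$ in $t$. The left side of \eqref{almost} is a constant times
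\[
\iint e^{-i\tau\psi_{y_i,y_j}(u)}\chi(u)\,\widetilde F_i(u,\tau)\overline{\widetilde F_j(u,\tau)}\,du\,d\tau.
\]
On $\supp\sigma_i$ we have $\tau\ge1$ and $|\zeta|\prec\tau$, so $\|\partial_u^\gamma\widetilde F_i(\cdot,\tau)\|_2\prec\tau^{|\gamma|}\|\widetilde F_i(\cdot,\tau)\|_2$. The $u$-gradient of the phase is $\succ\tau\Delta$, and its higher derivatives are $\prec\tau\Delta$. Each integration by parts in $u$ therefore gains $\Delta^{-1}$, and \eqref{almost} follows again.

The $y_i$ are $\Lambda$-separated, so \eqref{almost} and Schur's test give
\[
\Big\|\sum_iS_iF_i\Big\|^2_{L^2(B\times\R)}\prec\sum_i\|G_i\|_2^2\prec\alpha\|f\|_1.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:weak}
A block of order $-d/2$ satisfies
\[
\|Tf\|_{1,\infty}\prec R^{d/2}\log(1+M)\,\|f\|_1.
\]
\end{prop}

\begin{proof}
Put $H(y,\om)=R^{-1}\partial_\om^2\phi(y,\om)$ and $J=\det H$. The matrix $H$ is bounded with all its $\om$-derivatives, and $\nabla_yH\prec R^{-1}$. Increasing $R$ by a constant factor, we assume that $|J|\le1$ on $\supp a$. Let $\ep=1/(4(d+7))$. For $s=2^{-j}$, $j\ge0$, set
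\[
a_s=a\,\theta(|J|/s)\big(1-\chi_0(s^{2/\ep}R\tau)\big),\qquad a_{\rm deg}=a-\sum_sa_s.
\]
As before, $\lambda=2^kR$ when $\tau\sim2^k$. We have $s^{-2}\prec\lambda^\ep$ on $\supp a_s$, and $J\prec\lambda^{-\ep/2}$ on $\supp a_{\rm deg}$. Each $\om$-derivative of $a_{\rm deg}$ costs at most $\lambda^{\ep/2}$, and $\tau\partial_\tau$ costs nothing.

\emph{Step 1: the degenerate part.} Fix $y$ and $k$, put $\ep'=\ep/(2d)$, and decompose smoothly in $\om$ into balls of radius $\lambda^{-\ep'}$. If such a ball meets the support, then $H$ has an eigenvalue $O(\lambda^{-\ep'})$ at one of its points. So there is a unit vector $e$ with $He\prec\lambda^{-\ep'}$ on any fixed dilate of the ball. Let $A$ be multiplication by $\lambda^{(\ep'-1)/2}$ along $e$ and by $\lambda^{-1/2}$ on $e^\perp$, and decompose the ball smoothly into translates of $AB$. Then $\lambda A^tHA\prec1$, $\lambda\|A\|^3\le1$ and $\lambda^{\ep/2}\|A\|\le1$, so Lemma \ref{lem:box} applies to each piece.

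There are $O(\lambda^{(d-\ep')/2})$ pieces in all, and the kernel of each has norm $\prec2^{-kd/2}$ in $L^1(dx)$. The total is $\prec R^{d/2}\lambda^{-\ep'/2}$. Summing over $k$, we find that $a_{\rm deg}$ gives an operator of norm $\prec R^{d/2}$ on $L^1$.

\emph{Step 2: cells and critical points.} Fix $s$ and let $r=cs^2$, where $c$ is a small constant. The constants in the terms $O(c)$ below do not depend on $c$. We cut $y$-space into disjoint cubes $\cY$ of side $rR$, and use a smooth partition of unity in $\om$ at scale $r$. This splits $a_s$ into $O(r^{-n-d})$ \emph{cells}, with $O(r^{-d})$ of them over each $\cY$. The kernel of a cell is
\[
\one_\cY(y)\iint e^{i\tau g}\,\eta(y,\om)\,\widetilde a(x,y,\om,\tau)\,\tau^{d/2}\,d\om\,d\tau.
\]
Here $\widetilde a=\tau^{d/2}a\,(1-\chi_0(s^{2/\ep}R\tau))$ has order $0$, and $\eta$ is the product of $\theta(|J|/s)$ and the cut-off in $\om$, so that $\partial_\om^\gamma\eta\prec r^{-|\gamma|}$. Fix $y_0\in\cY$ and $\om_0$ with $\eta(y_0,\om_0)\ne0$, and put $H_0=H(y_0,\om_0)$. Then $|\det H_0|\sim s$ and $\|H_0^{-1}\|\prec s^{-1}$.

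Let $\cX$ be the ball of radius $C_1rR$ about $\nabla_\om\phi(y_0,\om_0)$. If $C_1$ is large and $x'\notin\cX$, then $|\nabla_\om g|\ge rR$ on the cell. Each integration by parts in $\om$ then gains $(\lambda r^2)^{-1}\prec\lambda^{2\ep-1}$. As $|x|\prec R$, the $k$-th dyadic piece of this part of the kernel has norm $O(\lambda^{-N})$ in $L^1(dx)$.

For $y\in\cY$ consider the map
\[
\Phi_y(v)=(sRH_0)^{-1}\nabla_\om\phi(y,\om_0+sv),\qquad|v|\le c_1.
\]
Its Jacobian matrix is $H_0^{-1}H=I+O(c+|v|)$, and its higher derivatives are bounded. For small $c_1$ and $c$ it is thus a diffeomorphism whose inverse has bounded derivatives, and its image contains the ball of radius $c_1/2$ about $\Phi_y(0)$. If $x'$ lies in a fixed dilate $\cX^*$ of $\cX$, then $(sRH_0)^{-1}x'=\Phi_y(0)+O(c)$. So for small $c$ the phase $g$ has the critical point
\begin{equation}\label{crit}
\om_*(x',y)=\om_0+s\,\Phi_y^{-1}\big((sRH_0)^{-1}x'\big)=\om_0+O(cs).
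\end{equation}
At this point $H^{-1}H_0=I+O(c)$ and $|J|\sim s$. On the cell we have $|\nabla_\om g|\succ Rs|\om-\om_*|$. The critical value is $x_n-\psi(x',y)$, where
\begin{equation}\label{psi}
\psi=\phi(y,\om_*)-\jp{x',\om_*},\quad\nabla_{x'}\psi=-\om_*,\quad\nabla_y\psi=(\nabla_y\phi)(y,\om_*).
\end{equation}

\emph{Step 3: stationary phase.} We claim that, for $x'\in\cX$,
\begin{equation}\label{stat}
\int e^{i\tau g}\eta\,\widetilde a\,d\om=c_0\,e^{i\tau(x_n-\psi)}
\Big((R\tau)^{-d/2}\big(|J|^{-1/2}\eta\,\widetilde a\big)\big|_{\om=\om_*}+E\Big),
\end{equation}
where $c_0$ depends only on $d$ and the signature of $H_0$, and $(\tau\partial_\tau)^lE\prec\lambda^{-d/2-1/4}$ for $l\le2$.

To see this, let $\Psi=(g(\om)-g(\om_*))/R$, and let $\Psi_2$ be its quadratic Taylor polynomial at $\om_*$. The main term is the Fresnel integral of $e^{iR\tau\Psi_2}(\eta\widetilde a)(\om_*)$. We cut both integrals smoothly at $|\om-\om_*|\sim\lambda^{\ep-1/2}$. In the outer parts each integration by parts gains $s^{-2}\lambda^{-2\ep}\prec\lambda^{-\ep}$, so these parts and their $\tau\partial_\tau$-derivatives are $O(\lambda^{-N})$. In the inner part,
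\[
\lambda\Psi\prec\lambda^{2\ep},\qquad\lambda(\Psi-\Psi_2)\prec\lambda^{3\ep-1/2},\qquad\eta\widetilde a-(\eta\widetilde a)(\om_*)\prec\lambda^{2\ep-1/2}.
\]
So the difference of the two integrands is $O(\lambda^{7\ep-1/2})$, together with two $\tau\partial_\tau$-derivatives. The inner region has measure $O(\lambda^{d\ep-d/2})$, and the claim follows from the choice of $\ep$.

After two integrations by parts in $\tau$, the $k$-th dyadic piece of $E$ contributes a kernel
\[
\prec R^{-d/2}\lambda^{-1/4}\,2^k\jp{2^k(x_n-\psi)}^{-2}\,\one_\cX(x'),
\]
whose norm in $L^1(dx)$ is $\prec R^{d/2}r^d\lambda^{-1/4}$. For given $y$ and $k$ there are $O(\log2\lambda)$ values of $s$, each with $O(r^{-d})$ cells. Hence all the errors from Steps 2 and 3 add up to an operator of norm $\prec R^{d/2}$ on $L^1$.

\emph{Step 4: the main term of a cell.} What remains of a cell is the operator $T^0$ with kernel
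\[
K^0(x,y)=R^{-d/2}s^{-1/2}\,w(x',y)\int e^{i\tau(x_n-\psi(x',y))}\,\widetilde a(x,y,\om_*,\tau)\,d\tau,\quad y\in\cY,
\]
where $w=c_0s^{1/2}(|J|^{-1/2}\eta)(y,\om_*)$ is bounded and vanishes for $x'\notin\cX$. We shall prove that
\begin{equation}\label{cell}
\|T^0f\|_{1,\infty}\prec R^{d/2}s^{1/2}r^d\log(2M/r)\,\|f\one_\cY\|_1.
\end{equation}
Since $\Phi_y$ is Lipschitz, $w(\cdot,y)$ is supported in a translate of $CrRH_0B$, which has measure $\prec s(rR)^d$.

Let $\Lambda=R/(rL_1)=ML_2/r\ge1/r$. We tile $\Rn$ by sets $X=X'\times I$, where $X'$ is a translate of $(R/\Lambda)H_0B$ and $I$ is an interval of length $L_1$. They have diameter $O(L_1)$. Let $\cY_X$ be the set of $y\in\cY$ for which some $x\in X$ has $w(x',y)\ne0$ and $|x_n-\psi(x',y)|\le1$. By \eqref{psi}, $\psi(\cdot,y)$ varies by $O(L_1)$ on $X'$, so a given $y$ belongs to $\cY_X$ for $O(1)$ of the tiles over $X'$. As $R/\Lambda\le rR$, it follows that
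\begin{equation}\label{pack}
\sum_X|X'|\,\one_{\cY_X}(y)\prec s(rR)^d.
\end{equation}
For $x\in X$ and $y\notin\cY_X$ we have $K^0\prec R^{-d/2}s^{-1/2}|w|\jp{x_n-\psi}^{-2}$. This part of the kernel has norm $\prec R^{d/2}s^{1/2}r^d$ in $L^1(dx)$. The tiles are disjoint, so by \eqref{pack} the estimate \eqref{cell} will follow from
\begin{equation}\label{tile}
\|T^0f\|_{L^{1,\infty}(X)}\prec R^{-d/2}s^{-1/2}|X'|\log(2M/r)\,\|f\|_1,
\end{equation}
applied to $f\one_{\cY_X}$.

We may assume that $X'$ meets $\cX$. Write $x'=x'_X+(R/\Lambda)H_0u$, where $x_X'$ is the centre of $X'$. Then $x'\in\cX^*$ for $u\in2B$, and we check the hypotheses of Lemma \ref{lem:graphs}. By \eqref{crit},
\[
\partial_u^\gamma\om_*\prec s(s\Lambda)^{-|\gamma|}\le\Lambda^{-1}\le r\qquad(|\gamma|\ge1).
\]
This gives $\partial_u^\gamma w\prec1$. With the formula for $\nabla_y\psi$ in \eqref{psi}, it also gives (i). Moreover $\Lambda\,\partial_u\om_*=H^{-1}H_0=I+O(c)$, whence
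\[
\partial_y(\Lambda\nabla_u\psi,\psi)=\partial_y(\nabla_\om\phi,\phi)(y,\om_0)+O(c).
\]
The map $y\mapsto(\nabla_\om\phi,\phi)(y,\om_0)$ is bi-Lipschitz by \eqref{coord}, and it does not depend on $u$. As $\cY$ is convex, (ii) holds once $c$ is small enough.

Now cut $y$-space into a lattice of cubes $Y$ of side $L_2$. We sort them into $O((M/r)^n)$ families, in each of which the cubes are at mutual distances at least $\Lambda$. By \eqref{sums}, it suffices to prove \eqref{tile} without the logarithm when $f$ is supported in one family. We separate $x$, $y$ and $\om$ in $\widetilde a$ on each $X\times Y$. Apart from its rapidly decreasing coefficient, a term of the expansion is a product of exponentials in $x$, $y$ and $\om$, which do not depend on $Y$, and a symbol $h_Y(\tau)$ of order $0$. The first exponential can be dropped, the second goes into $f$, and the third, evaluated at $\om_*$, goes into $w$. Lemma \ref{lem:graphs} now gives \eqref{tile}, the factor $|X'|$ coming from the Jacobian of $u\mapsto x'$.

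\emph{Step 5: summation.} By \eqref{cell} and the first inequality in \eqref{sums}, the main terms of all cells with $s=2^{-j}$ have a sum whose weak $L^1$ norm is
\[
\prec(1+j)^2\,2^{-j/2}R^{d/2}\log(1+M)\,\|f\|_1.
\]
The second inequality in \eqref{sums} lets us sum over $j$.
\end{proof}

\noindent\textit{Conclusion of the proof of Theorem \ref{thm:weak}.}
If $\rho_1+\rho_2\ge\kappa$, then $M=1$ in \eqref{param}. If $m<-\kappa d/2$, the logarithm is absorbed by $\jp{y_Q}^mR^{d/2}$. In both cases the operators $\jp{y_Q}^mT_Q$ are uniformly of weak type $(1,1)$, by Proposition \ref{prop:weak}. If $\mu<-d/2$, they are uniformly bounded on $L^1$, by \eqref{L1k}. The theorem follows from the bounded overlap in Proposition \ref{prop:red}.\qed

\section{Proof of Theorem \ref{thm:sharp}}

The amplitudes which satisfy \eqref{amp} and vanish for $|\xi|<1/2$ form a Fr\'echet space. The strong and weak norms of $\cT$ are lower semicontinuous on it. By Baire's theorem, it suffices to find a bounded family of amplitudes along which the relevant norm is unbounded.

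Let $q(\xi)$ be real, smooth and homogeneous of order one, with $q(\tau(\om,1))=\tau|\om|^2/2$ for $|\om|\le1$. Let $\chi$ denote a bump function, on $\Rn$ or $\R^d$, supported in $B_{1/2}(0)$ and equal to $1$ on $B_{1/4}(0)$. Put $\chi_j(y)=\chi(8^{-j}y-e_1)$ and
\[
\va(y,\xi)=\jp{y,\xi}+\ep\,q(\xi)\sum_{j\ge1}8^{j\kappa}\chi_j(y).
\]
For small $\ep>0$ this phase has all the stated properties. Let $\beta\in C_0^\infty(B_1(0))$ equal $1$ for $|\om|\le3/4$. We use the amplitudes
\begin{equation}\label{family}
8^{jm}\chi_j(x)\chi_j(y)\,\beta(\om)\,\tau^{-d/2}\,c(x',y',\tau),
\end{equation}
where $c$ has compact support in $\tau\ge1/2$. In $c$, and from now on, coordinates are centred at $8^je_1$. Let $R=\ep8^{j\kappa}$. For $|x|,|y|\le2R$ the kernel of $\cT$ is $8^{jm}$ times the kernel
\[
K(x,y)=\iint e^{i\tau(x_n-y_n+\jp{x'-y',\om}-R|\om|^2/2)}\beta(\om)\,\tau^{d/2}c(x',y',\tau)\,d\om\,d\tau
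\]
of an operator which we call $T$.

Let $R$ be large and $|x|,|y'|\le R/4$. By stationary phase, the integral in $\om$ produces the factor
\[
c_0(R\tau)^{-d/2}e^{i\tau|x'-y'|^2/(2R)}\big(1+O(R^{-1})\big),
\]
with an error that may be differentiated in $\tau$. In particular $K$ decreases rapidly for $|y_n|\ge R$. Fourier inversion gives, for $\tau\in\R$ and a constant $c_1\ne0$,
\begin{multline}\label{model}
\int_{-R}^RK(x,y)e^{i\tau y_n}dy_n\\
=c_1R^{-d/2}\Big(e^{i\tau(x_n+|x'-y'|^2/(2R))}c(x',y',\tau)+O(R^{-1})\Big).
\end{multline}
Note also that $K(-y,-x)$ is the kernel associated with $c(-y',-x',\tau)$. So a lower bound on $L^p$ yields the same bound on $L^{p'}$, with the roles of $x$ and $y$ exchanged. We may therefore take $1\le p\le2$. Our lower bounds will hold for the norm from $L^p$ to weak $L^p$.

\emph{Smooth amplitudes.} Take $c=\theta(\tau)$, and recall that $\theta(1)=1$. Let $f=e^{iy_n}$ on $\{|y'|\le1/4,\ |y_n|\le R\}$ and $f=0$ elsewhere. By \eqref{model}, $|Tf|\succ R^{-d/2}$ on $B_{R/4}(0)$. So the norm of $T$ is $\succ R^{d(1/p-1/2)}$.

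Now replace $\tau$ by $\tau/\sigma$ in \eqref{family} and multiply by $\sigma^\mu$. These amplitudes form a bounded family for $j,\sigma\ge1$. A dilation reduces them to the case just treated, with $R=\ep8^{j\kappa}\sigma$. For all $j$ and all large $\sigma$, the norm of $\cT$ is therefore
\[
\succ8^{jm}\sigma^\mu(8^{j\kappa}\sigma)^{d(1/p-1/2)}.
\]
This proves that \eqref{orders1} is necessary for the weak type $(1,1)$. It also proves the necessity of the condition on $\mu$ in \eqref{orders}, and of the condition on $m$ when $\rho_1+\rho_2\ge\kappa$.

From now on let $\rho_1+\rho_2<\kappa$. Put $L_i=8^{j\rho_i}$ and $M=R/(L_1L_2)$, so that $M\to\infty$ as $j\to\infty$.

\emph{The additional loss in $L^p$.} For $l\in\Z^d$ with $|l|\le M/8$, put $y_l=L_2l$. Let
\[
c=\theta(\tau)\sum_l\chi(y'/L_2-l)\,e^{i(\jp{x',y_l}-|y_l|^2/2)/R}.
\]
Since $|y_l|/R\le1/L_1$, the family \eqref{family} is bounded. Let $f=e^{iy_n}$ on the union of the sets $\{|y'-y_l|\le1/4,\ |y_n|\le R\}$, and $f=0$ elsewhere. On each of these sets, the argument of the main term in the brackets in \eqref{model}, with $\tau=1$, is within $1/8$ of $x_n+|x'|^2/(2R)$. Hence $|Tf|\succ R^{-d/2}M^d$ on $B_{R/4}(0)$, while $\|f\|_p\sim(RM^d)^{1/p}$. The norm of $\cT$ is thus
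\[
\succ8^{jm}R^{d(1/p-1/2)}M^{d/p'},
\]
and \eqref{orders} is necessary.

\emph{Failure of the weak type.} It remains to consider $m=-\kappa d/2$ and $\mu=-d/2$. We use a lacunary amplitude, modelled on Ching's symbol of type $(1,1)$ \cite{Ch72}. Fix a large integer $K_0$, then a much larger $N_0$, and then let $j$ be so large that $4^{K_0+1}N_0\le M$. Put $y_l=lL_2e_1\in\R^d$ for $1\le l\le N_0$, and
\[
c=\sum_{l=1}^{N_0}\chi(y'/L_2-le_1)\sum_{k=1}^{K_0}\theta(4^{-k}\tau)\,e^{i4^k\jp{x',y_l}/R}.
\]
As $4^k|y_l|/R\le1/L_1$, the family \eqref{family} is bounded, uniformly in $K_0$, $N_0$ and $j$.

The Riesz product $P(t)=\prod_{k=1}^{K_0}(1+\cos4^kt)$ is non-negative, has mean $1$, and has Fourier coefficients $\widehat P(4^k)=1/2$. The measure
\[
f=\sum_l\delta(y'-y_l)\,P\big(y_n-|y_l|^2/(2R)\big)\one_{[-R,R]}(y_n)
\]
has mass $\prec N_0R$. We may test on it, since $K$ is smooth. Put $t=x_n+|x'|^2/(2R)$. By \eqref{model}, on the cube $|x_i|\le R/(4n)$ we have, as $j\to\infty$,
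\[
c_1^{-1}R^{d/2}\,Tf(x)=\sum_{k=1}^{K_0}\sum_{\tau\in\Z}\widehat P(\tau)\theta(4^{-k}\tau)e^{i\tau t}\sum_{l=1}^{N_0}e^{il(4^k-\tau)L_2x_1/R}+o(1).
\]
The terms with $\tau=4^k$ give $\frac12N_0\sum_ke^{i4^kt}$. The $L^2$ and $L^4$ means of a lacunary sum are comparable, so this is $\succ N_0K_0^{1/2}$ on a fixed proportion of the cube. In every other term the sum over $l$ is a Dirichlet kernel, whose modulus has mean $O(\log N_0)$ on the cube. The number of these terms depends only on $K_0$, so they are negligible for large $N_0$. Thus $\|Tf\|_{1,\infty}\succ R^{n-d/2}N_0K_0^{1/2}$. The weak $(1,1)$ norm of $\cT$ is then $\succ8^{jm}R^{d/2}K_0^{1/2}\sim K_0^{1/2}$, which is unbounded.\qed

\section{Proof of Theorem \ref{thm:low}}

By Theorem \ref{thm:Lp} we may assume that $|\xi|\le1$ on $\supp b$. We may also take $(\rho_1,\rho_2)$ to be $(\kappa,0)$ or $(0,\kappa)$. We split $\cT=\sum_Q\jp{y_Q}^mT_Q+\cR$ with the cut-offs of Proposition \ref{prop:red}, this time without localising $\xi$ to $\Gamma$.

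The part of $T_Q$ with $|\xi|\prec1/R$ has kernel $O(R^{-n})$, so it is bounded on $L^p$. Consider a piece with $|\xi|\sim2^k$, where $1\le\lambda=2^kR\prec R$. After a conic partition of unity, the proof of \eqref{L1k} bounds it by $\lambda^{d/2}$ on $L^1$ and $L^\infty$. It is bounded on $L^2$ by Lemma \ref{lem:L2}(a): we separate $x$ if $L_1=R$, and we separate $y$ and $\xi$ if $L_2=R$. Its norm on $L^p$ is therefore $\prec\lambda^{d|1/p-1/2|}$. Since $p\ne2$, summing over $k$ gives $\|T_Q\|_p\prec R^{d|1/p-1/2|}$. Hence $\sum_Q\jp{y_Q}^mT_Q$ is bounded on $L^p$.

With $\Lambda$ as in \eqref{far}, we claim that the kernel of $\cR$ is
\begin{equation}\label{tail}
\prec\jp x^{m_1}\jp y^{m_2+\kappa}\Lambda^{-n-1}.
\end{equation}
If $\Lambda\le C\jp y^\kappa$, this follows from \eqref{ibp}, since $\sum_k2^{kn}(1+2^k\Lambda)^{-N}\prec\Lambda^{-n}$. Otherwise, with $C$ large, put $\va_1=\va-\jp{z(y),\xi}$. Then $\partial_\xi^\gamma\va_1\prec\jp y^\kappa|\xi|^{1-|\gamma|}$, and we write
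\[
e^{-i\va_1}=1-i\va_1\int_0^1e^{-it\va_1}dt.
\]
The first term gives the Fourier transform of a smooth compactly supported function, which is $\prec\jp x^{m_1}\jp y^{m_2}\Lambda^{-N}$. In the second, \eqref{ibp} applies with the extra factor $2^k\jp y^\kappa$. This proves \eqref{tail}.

Now restrict $\cR$ to $\jp x\sim2^i$ and $\jp y\sim2^j$. For $|i-j|\le C$ it is bounded by Schur's test, as $m\le0$. Otherwise $\Lambda\sim2^{\max(i,j)}$. Since $m+\kappa\le1$, H\"older's inequality bounds the norm by a constant times
\[
2^{(i-j)(m_1-1-n/p')}\quad\text{if }i>j,\qquad2^{(j-i)(m_2+\kappa-1-n/p)}\quad\text{if }j>i.
\]
By the assumptions on $m_1$ and $m_2$, these bounds decay geometrically in $|i-j|$. Hence $\cR$ is bounded on $L^p$.\qed

\end{document}
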